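\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\minor}{\preccurlyeq}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\title{Finite Profiles and the Minor Order of\\ One-Ended Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grid theorem names one infinite minor that every end of large degree must contain. We describe, in terms of finite graphs, all the one-ended graphs that an isolated end contains. To every connected locally finite one-ended graph $G$ we attach a minor-closed class $\Phi(G)$ of finite labelled graphs, its profile. We prove that $G$ becomes a minor of $H$ after deleting finitely many vertices if and only if
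$$\Phi(G)\subseteq\Phi(H),$$
and that in every sequence of graphs with increasing profiles some term is a minor of a later term.

It follows that the minor order on these graphs is well-founded and has only countably many equivalence classes, with no restriction on tree-width or end degree. This proves, for this class, one of the two halves of Thomas' well-quasi-ordering conjecture. We reduce the other half to finite graphs: it holds if the finite graphs are better-quasi-ordered.
\end{abstract}

\section{Introduction}

Our notation follows~\cite{Diestel}. Two rays are equivalent if no finite vertex set separates their tails, and the equivalence classes are the \emph{ends}. The \emph{degree} of an end is the maximum number of disjoint rays in it. The end is \emph{thin} if its degree is finite and \emph{thick} otherwise. We write $F\minor G$ if $F$ is a minor of $G$, and call two graphs \emph{twins} if each is a minor of the other. In this paper a \emph{one-ended graph} is always connected and locally finite.

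Halin~\cite{Halin} proved that every thick end contains a subdivided hexagonal quarter-grid. Stein~\cite{Stein} found the end degree that forces a grid of a given finite width. Hamann and Heuer~\cite{HH} and Reich~\cite{Reich} carried Halin's theorem over to digraphs. Zhu and Lyu~\cite{ZL} then showed that $\lfloor 3n/2\rfloor-1$ is the exact in-degree forcing a directed hexagonal grid of width $n\ge4$. Their method is to find a finite schedule of token moves between rays and to lift it to an infinite grid.

Each of these theorems exhibits one graph that an end has to contain. Behind them lies the question of which infinite graphs an end contains, and whether finitely much information decides this. Its best-known form concerns well-quasi-ordering. A class of graphs is \emph{well-quasi-ordered} if every infinite sequence in it has terms $G_i\minor G_j$ with $i<j$. Equivalently, it has no infinite strictly descending chain and no infinite antichain. The finite graphs are well-quasi-ordered~\cite{GM23}, and the uncountable graphs are not~\cite{Thomas88}. Thomas~\cite{Thomas89} conjectured that the countable graphs are, and proved it for graphs of bounded tree-width, extending the theorem of Nash-Williams~\cite{NW} on trees.

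Robertson, Seymour and Thomas~\cite{RST91} pointed out that the conjecture would make the minor-closed classes of finite graphs well-quasi-ordered under inclusion. This open statement is the second level of the conjecture that the finite graphs are better-quasi-ordered. Georgakopoulos~\cite{Geo} proved that, for countable rayless graphs, the absence of descending chains and the absence of antichains are each equivalent to the latter conjecture. None of these positive results applies to a graph with a thick end. We consider the following case of Thomas' conjecture.

\begin{problem}\label{prob}
Are the one-ended graphs well-quasi-ordered by the minor relation?
\end{problem}

We prove the half that concerns descending chains.

\begin{theorem}\label{thm:main}
There is no infinite strictly descending chain of one-ended graphs in the minor order. Moreover, up to twins there are only countably many connected locally finite graphs with finitely many ends.
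\end{theorem}

We do not settle the half that concerns antichains, but we place it between two statements about finite graphs.

\begin{theorem}\label{thm:reduction}
If the finite graphs are better-quasi-ordered, then the one-ended graphs are well-quasi-ordered. If the one-ended graphs are well-quasi-ordered, then the minor-closed classes of finite graphs are well-quasi-ordered under inclusion.
\end{theorem}

Both theorems come from one invariant. Informally, the \emph{profile} $\Phi(G)$ consists of the finite graphs that appear arbitrarily far out in $G$, with some vertices linked to the origin and some linked to the end. It is a minor-closed class of finite labelled graphs, and so it is described by finitely many excluded minors.

\begin{theorem}\label{thm:profile}
Let $G,H,G_1,G_2,\ldots$ be one-ended graphs.
\begin{enumerate}
\item There is a finite set $X$ with $G-X\minor H$ if and only if $\Phi(G)\subseteq\Phi(H)$.
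\item If $\Phi(G_1)\subseteq\Phi(G_2)\subseteq\cdots$, then $G_i\minor G_j$ for some $i<j$.
\end{enumerate}
\end{theorem}

For (i), we show that all but a finite part of $G$ is obtained by lifting a schedule of finite pieces that recur in $G$. A thick end in which rays cannot be permuted freely splits into a thin rim and a planar interior with small cells attached, and these are scheduled together. For (ii), we compare the remaining finite parts. They meet the end in unboundedly many rays, and we reduce this number by the unique linkage theorem.

The closest earlier work is that of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen~\cite{UI,UII,UIII}. Our classes of bundles are a reformulation of their transition functions, and Lemma~\ref{lem:inner} is a version of their division of thick ends into pebbly, grid-like and half-grid-like ones. They used the graph minor theorem to obtain recurrence in thin ends, and their core rays play a role similar to our rim. The structure found in Section~4 is also close to that in the characterisation of graphs without an infinite clique minor~\cite{RST95}. We derive the form we need directly.

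Section~2 defines profiles. Section~3 studies the gap between two rays of a thick end, and Section~4 constructs the schedule. Section~5 proves Theorem~\ref{thm:profile}, and Section~6 deduces Theorems~\ref{thm:main} and~\ref{thm:reduction}.

\section{Finite boxes and the profile of an end}

In a \emph{labelled graph}, every vertex carries a subset of a fixed finite set of labels. For a labelled minor we require that each label of a vertex occurs in its branch set. \emph{Rooted minors} are the case in which each of a tuple of roots has its own label.

\begin{theorem}[Robertson and Seymour {\cite[(1.7)]{GM23}}]\label{thm:RS}
The finite labelled graphs are well-quasi-ordered by labelled minors.
\end{theorem}

We use two standard consequences.
\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item In an infinite sequence of finite labelled graphs, all but finitely many terms are minors of infinitely many terms.
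\item There are only countably many minor-closed classes of finite labelled graphs, and they contain no infinite strictly descending chain under inclusion.
\end{enumerate}

Let $G$ be one-ended. A \emph{bundle} is a tuple $\bR=(R_1,\ldots,R_k)$ of disjoint rays, where $k\ge0$. Let $X$ be a finite vertex set. A tuple $(R'_1,\ldots,R'_k)$ of disjoint paths or rays \emph{continues $\bR$ beyond $X$} if, for each $i$, $R_i$ and $R_i'$ have a common initial segment outside which neither meets $X$. Write $\bR\to\bQ$ if, for every finite $X$, some bundle continuing $\bR$ beyond $X$ has an $i$th ray that shares a tail with $Q_i$, for all $i$.

This relation is transitive, depends only on tails, and passes to corresponding subtuples. The weak linking lemma~\cite[Lemma~4.3]{UI}, together with the pigeonhole principle, states that for any two bundles $\bR,\bQ$ of the same size we have $\bR\to\bQ^\pi$ for some reordering $\bQ^\pi$ of $\bQ$.

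\begin{lemma}\label{lem:classes}
The relation $\to$ is an equivalence relation. The set $\cC_k(G)$ of classes of bundles of size $k$ is finite, and reordering acts transitively on it. For every bundle $\bR$ there is a finite $X$ such that all bundles continuing $\bR$ beyond $X$ are equivalent to $\bR$.
\end{lemma}

\begin{proof}
Suppose that $\bR\to\bQ$. Choose $\pi$ with $\bQ\to\bR^\pi$. Then $\bR\to\bR^\pi\to\bR^{\pi^2}\to\cdots$, and $\pi$ has finite order, so $\bQ\to\bR$. The weak linking lemma gives the second assertion. If the third fails, then one class other than that of $\bR$ contains continuations of $\bR$ beyond arbitrarily large sets. Continuing these further to a fixed bundle $\bQ$ of that class gives $\bR\to\bQ$, a contradiction.
\end{proof}

Two rays of a bundle are \emph{adjacent} if, outside every finite set, they are joined by a path that avoids the other rays. This defines the \emph{ray graph} of the bundle, which is connected. If $R_i$ and $R_j$ are adjacent, then the bundle obtained by omitting $R_j$ is equivalent to the bundle obtained from it by putting $R_j$ in the place of $R_i$. This is a token slide.

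A \emph{box} is a finite graph with a tuple of $p$ distinct \emph{inputs} and a tuple of $q$ distinct \emph{outputs}. A vertex may be both. The \emph{concatenation} $\beta\gamma$ identifies the outputs of $\beta$ with the inputs of $\gamma$, in order. Let $c\in\cC_p(G)$ and $c'\in\cC_q(G)$. A box $\beta$ \emph{occurs from $c$ to $c'$} if, for every $\bR\in c$ and every finite $X$, there are
\begin{itemize}[itemsep=1pt]
\item a finite model of $\beta$ in $G-X$,
\item paths continuing $\bR$ beyond $X$, the $i$th of which ends in the branch set of the $i$th input, and
\item a bundle of class $c'$ in $G-X$ whose $i$th ray starts in the branch set of the $i$th output,
\end{itemize}
such that these paths and rays meet the model only in the stated ends and are disjoint outside it. It suffices to check this for one $\bR\in c$.

Occurrence is preserved under rooted minors and concatenation. It is also preserved when inputs or outputs are reordered or forgotten, with the classes changed accordingly. The \emph{identity box} consists of $k$ isolated vertices, the $i$th being both the $i$th input and the $i$th output. By Lemma~\ref{lem:classes}, it occurs from $c$ to $c'$ exactly when $c=c'$.

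Label the inputs of a box \emph{in} and its outputs \emph{out}, and forget their orders. The \emph{profile} $\Phi(G)$ is the class of labelled graphs obtained in this way from the boxes that occur in $G$. It is closed under labelled minors.

A \emph{transfer} from $G$ to a one-ended graph $H$ is a family of maps $\tau\colon\cC_k(G)\to\cC_k(H)$ such that every box occurring from $c$ to $c'$ in $G$ occurs from $\tau c$ to $\tau c'$ in $H$. Transfers can be composed. By considering identity boxes with outputs reordered or forgotten, we see that transfers commute with reordering and with taking subtuples. In particular, they are surjective. A transfer from $G$ to itself therefore permutes $\cC_k(G)$, and some power of it is the identity on $\cC_k(G)$.

A subgraph is \emph{cofinite} if it contains all but finitely many vertices and edges.

\begin{lemma}\label{lem:model}
A model in $H$ of a cofinite subgraph of $G$ induces a transfer, which sends the class of a bundle to the class of its image. If there is a transfer from $G$ to $H$, then $\Phi(G)\subseteq\Phi(H)$.
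\end{lemma}

\begin{proof}
Since $G$ is locally finite, we may take the branch sets to be finite trees. Paths, rays and finite models in the subgraph then have images in $H$. A finite set $X\subseteq V(H)$ meets only finitely many branch sets. Hence continuations and occurrences beyond a sufficiently large finite set in $G$ have images that are continuations and occurrences beyond $X$. This shows both that the map on classes is well defined and that it is a transfer. The last assertion is immediate.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $\Phi(G)\subseteq\Phi(H)$, then there is a transfer from $G$ to $H$.
\end{lemma}

\begin{proof}
Let $W_1,W_2,\ldots$ be a largest family of disjoint rays in $G$, finite or infinite. For a tuple $I$ of distinct indices, let $W_I$ be the corresponding bundle. Every class contains some $W_I$. A \emph{fact} is a triple $(\beta,I,J)$ such that $\beta$ occurs from the class of $W_I$ to the class of $W_J$.

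Consider finitely many facts, with all indices at most $k$. Let $X$ be finite and meet each of $W_1,\ldots,W_k$ in an initial segment, and let $w_i$ be the next vertex of $W_i$. For each fact take an occurrence beyond $X\cup\{w_1,\ldots,w_k\}$ whose output rays end in tails of $W_J$. Choose $w_i'$ on $W_i$ beyond everything used, apart from those tails. Let $\Lambda$ be the union of the segments $w_iW_iw_i'$ and the parts of the occurrences that lie outside $X$ and not beyond the $w'_i$. It is a box with inputs $w_i$ and outputs $w_i'$. For each of our facts, $\beta$ is a rooted minor of $\Lambda$ with the inputs in $I$ and the outputs in $J$.

Let $X$ run through an exhausting sequence. By (W1), one of these boxes $\Lambda$ is a rooted minor of infinitely many, and so it occurs in $G$. By assumption, it occurs in $H$, from some class $d$ to some class $d'$. The identity box is a rooted minor of $\Lambda$, so $d'=d$. Thus, for each of our facts, $\beta$ occurs in $H$ from the subtuple class $d_I$ to the subtuple class $d_J$.

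All sets $\cC_k(H)$ are finite. By compactness, there is an assignment $I\mapsto d_I$ with this property for all facts at once. The facts about identity boxes show that $d_I$ depends only on the class of $W_I$. This defines a transfer.
\end{proof}

A \emph{schedule from $c_0$} is an infinite sequence of boxes $\beta_1,\beta_2,\ldots$ with classes $c_1,c_2,\ldots$ such that $\beta_n$ occurs from $c_{n-1}$ to $c_n$. Its \emph{graph} is the infinite concatenation, rooted at the inputs of $\beta_1$. A transfer $\tau$ turns it into a schedule from $\tau c_0$ with the same graph.

\begin{lemma}\label{lem:lift}
Given a schedule from $c_0$ in $G$, a bundle $\bR\in c_0$ and a finite set $X$, there is a model of the graph of the schedule with the following property. The branch set of the $i$th root contains an initial segment of $R_i$, and the model meets $X$ only in these segments.
\end{lemma}

\begin{proof}
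Take an occurrence of $\beta_1$ for $\bR$ beyond $X$. Recursively, take an occurrence of $\beta_{n+1}$ for the output bundle of $\beta_n$, beyond $X$ and beyond all models and paths already chosen. Each input path joins the two branch sets of an identified vertex, or leads to the branch set of a root.
\end{proof}

\section{Flat gaps in a thick end}

In this section the end of $G$ is thick. Fix a subdivided hexagonal quarter-grid $\mathbb H\subseteq G$. Disjoint rays in $\mathbb H$ have a left-to-right order. By planarity and the weak linking lemma in $\mathbb H$, any two bundles of size $k$ listed in this order are equivalent. We call their class, and the bundles in it, \emph{standard}. Subtuples of standard bundles are standard, and every bundle has a standard reordering.

A box is \emph{planar} if it is a rooted minor of a finite rectangular grid with inputs on the bottom row and outputs on the top row, both from left to right. This includes every box that can be drawn in a rectangle with its inputs and outputs in these positions. Every planar box occurs between standard classes, since it occurs in $\mathbb H$.

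For the rest of the section we assume that some bundle is not standard. Let $P_k$ be the group of reorderings that keep a standard bundle of size $k$ standard. Deleting entries shows that $\bigcup_kP_k$ is closed under taking permutation patterns. Let $S_k^{g,h}$ be the group that permutes the first $g$ positions among themselves and the last $h$ positions among themselves, and fixes the rest.

\begin{theorem}[Atkinson and Beals~\cite{AB}, see {\cite[Theorem~3.1]{Lehtonen}}]\label{thm:AB}
Suppose that groups $P_k\le S_k$ have a union that is closed under taking patterns. Then, for all large $k$, the sequence $(P_k)$ agrees with one of the following sequences, where $g,h$ are constants: $S_k$; $S_k^{g,h}$; the group generated by $S_k^{g,g}$ and the reversal; the cyclic group of rotations; the dihedral group.
\end{theorem}

Our assumption excludes $S_k$. We call the next two cases \emph{linear} and the last two \emph{cyclic}. Fix $N\ge3$ such that the description holds for $k\ge 3N$, and $N>g,h$ in the linear case. A position $i$ in a tuple of length $k$ is \emph{inner} if $N<i\le k-N$.

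\begin{lemma}\label{lem:inner}
Let $(R_1,\ldots,R_k)$ be standard, with $k>3N$.
\begin{enumerate}
\item Moving an inner ray to another position gives a bundle that is not standard.
\item In the linear case, every inner ray $R_i$ is adjacent to $R_{i-1}$ and $R_{i+1}$ and to no other ray.
\item In the cyclic case, the ray graph is the cycle $R_1\cdots R_kR_1$ with at most one edge removed.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving one entry keeps the relative order of all the others. In the linear case, such a permutation lies in the group only if it acts within the first $g$ or within the last $h$ positions. In the cyclic case, it lies in the group only if it moves the entry from one end of the tuple to the other. This proves (i).

Suppose that $R_i$ and $R_j$ are adjacent and $j\ge i+2$. Omitting $R_j$ and sliding a token from $R_i$ to $R_j$ shows that moving an entry from position $i$ to position $j-1$ lies in $P_{k-1}$. So in the linear case $j\le N$ or $i>k-N$, and in the cyclic case $(i,j)=(1,k)$. Since the ray graph is connected, (ii) and (iii) follow.
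\end{proof}

A standard bundle with more than $3N$ rays is \emph{regular} if we are in the linear case or all its consecutive rays are adjacent. Every subtuple of a regular bundle with more than $3N$ rays is regular.

\begin{lemma}\label{lem:gap}
Let $\bR=(R_1,\ldots,R_m)$ be regular, and let $3N\le a\le m-3N$. Let $X$ be finite, and let $U$ be a component of $G-X-\bigcup\bR$ whose neighbours all lie in $X\cup R_a\cup R_{a+1}$. Then any finitely many disjoint rays in $U$ can be ordered so that inserting them between $R_a$ and $R_{a+1}$ gives a regular bundle.
\end{lemma}

\begin{proof}
Take a standard order of the old and the new rays together. Its restriction to the old rays differs from $\bR$ by an element of $P_m$. In the linear case, after reversing if necessary, the restriction agrees with $\bR$ except within the first $g$ and the last $h$ positions.

In the cyclic case, after reversing if necessary, the two cyclic orders of the old rays agree. Consecutive rays of $\bR$ are adjacent, so the new ray graph contains the whole arc between them. A missing edge must therefore lie on the arc from $R_m$ to $R_1$. After a rotation, the order is regular and restricts to $\bR$.

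In both cases the rays from $R_{a-1}$ to $R_{a+2}$ are now inner. No new ray is adjacent to $R_{a-1}$ or $R_{a+2}$, so none lies between $R_{a-1}$ and $R_a$ or between $R_{a+1}$ and $R_{a+2}$. Every new ray is joined in the ray graph to $R_a$ or $R_{a+1}$ through new rays. Hence all of them lie between $R_a$ and $R_{a+1}$. In the linear case we finally permute the first $g$ and the last $h$ entries back into the order of $\bR$.
\end{proof}

We call this the \emph{left-to-right order} of the rays in $U$. The lemma implies that $U$, if infinite, is one-ended and has infinitely many neighbours on each of $R_a$ and $R_{a+1}$.

\begin{lemma}\label{lem:strip}
Let $\bB=(B_1,\ldots,B_a,V,B_{a+1},\ldots,B_m)$ be standard, with $3N\le a\le m-3N$. Let $X$ be a finite set that meets each of these rays in a non-empty initial segment, and suppose that every bundle continuing a subtuple of $\bB$ beyond $X$ is standard. Let $\bR$ continue $(B_1,\ldots,B_m)$ beyond $X$ and avoid $V$, and suppose that inserting $V$ after $R_a$ gives a regular bundle. Let $U$ be the component of $G-X-\bigcup\bR$ containing $V-X$, and let $v_0$ be the first vertex of $V-X$. Then:
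\begin{enumerate}
\item all neighbours of $U$ lie in $X\cup R_a\cup R_{a+1}$;
\item every ray in $U$ from $v_0$ meets every path in $U$ from a neighbour of $R_a-X$ to a neighbour of $R_{a+1}-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $U$ has a neighbour on $R_j-X$ with $j\notin\{a,a+1\}$. Omit the entry $B_j$ of $\bB$, and continue $V$ through $U$ onto $R_j$. The resulting bundle is standard by the choice of $X$. Up to tails, it arises from the standard bundle $\bR$ by moving $R_j$ from its place to an inner position. This contradicts Lemma~\ref{lem:inner}(i).

Suppose that a ray $R$ and a path as in (ii) are disjoint. Omit $B_{a+1}$, continue $V$ along $R$, and continue $R_a$ along the path onto $R_{a+1}$. This shows that
\[
(R_1,\ldots,R_{a-1},R_{a+1},R,R_{a+2},\ldots,R_m)
\]
is standard. By Lemma~\ref{lem:gap}, so is the same tuple with $R$ and $R_{a+1}$ exchanged. This again contradicts Lemma~\ref{lem:inner}(i).
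\end{proof}

A graph $U$ as in Lemma~\ref{lem:strip} is a \emph{strip}, and the rays of $\bR$ are its \emph{guards}. Property (ii) makes a strip almost planar, by the two paths theorem.

\begin{theorem}[\cite{Seymour,Thomassen}, see also~\cite{GM9}]\label{thm:two}
Let $\ell,b,r,t$ be distinct vertices of a finite graph $J$ that has no disjoint $\ell$--$r$ and $b$--$t$ paths. Then there is a set $Z\supseteq\{\ell,b,r,t\}$ such that every component of $J-Z$ has at most three neighbours and the following holds. If all components with the same neighbourhood are replaced by one vertex with that neighbourhood, then the resulting graph can be drawn in a disc with $\ell,b,r,t$ on the boundary in this order.
\end{theorem}

Given a strip $\Sigma$, form $\Sigma^+$ by adding a triangle $\ell br$, the \emph{frame}. Join $b$ to $v_0$, join $\ell$ to the neighbours of $R_a-X$ in $\Sigma$, and join $r$ to the neighbours of $R_{a+1}-X$ in $\Sigma$.

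\begin{lemma}\label{lem:cells}
There is a set of vertices of $\Sigma$, called \emph{nodes}, with the following properties.
\begin{enumerate}
\item Every component of $\Sigma$ minus the nodes is finite and has at most three neighbours in $\Sigma^+$.
\item The graph $\Sigma^\circ$, obtained from $\Sigma^+$ by replacing all such components with the same neighbourhood by one vertex, is planar.
\item No finite connected subset of $\Sigma$ that contains a node has a neighbourhood in $\Sigma^+$ consisting of at most three nodes or frame vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1\subseteq X_2\subseteq\cdots$ be finite sets containing $v_0$ and exhausting $\Sigma$. Form $J_n$ from $\Sigma^+$ by deleting the three frame edges and contracting the infinite component of $\Sigma-X_n$ to a vertex $t_n$. By Lemma~\ref{lem:strip}(ii), Theorem~\ref{thm:two} applies to $J_n$. Choose a minimal set $Z_n$ as in that theorem. Pass to a subsequence in which every vertex lies in almost all or in only finitely many of the $Z_n$. The nodes are the vertices of $\Sigma$ of the first kind.

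Let $C$ be a component of $\Sigma$ minus the nodes. Each finite connected subset of $C$ lies in a component of $J_n-Z_n$ for large $n$, so $C$ has at most three neighbours. If $C$ were infinite, it would contain almost all of $\Sigma$. It would then be adjacent to $\ell$, to $r$, and to $b$ or a node. For large $n$, following a ray of $C$ towards $t_n\in Z_n$ would give a component of $J_n-Z_n$ with a fourth neighbour. This proves (i).

Thus each $C$ is a component of $J_n-Z_n$ for all large $n$. Drawing the frame edges outside the disc, we see that all finite subgraphs of the countable graph $\Sigma^\circ$ are planar. This gives (ii). Finally, a set violating (iii) could be removed from $Z_n$ for large $n$, since contracting it preserves the drawing. This contradicts minimality.
\end{proof}

Draw $\Sigma^\circ$ inside the frame, with $\ell$ on the left, $r$ on the right and $b$ at the bottom. A \emph{cell} is the union of the components represented by one new vertex of $\Sigma^\circ$, together with their at most three neighbouring nodes and the edges to these nodes. Disjoint paths in $\Sigma^\circ$ that avoid the frame lift to disjoint paths in $\Sigma$.

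Let $F$ be a finite graph with at most three ordered roots. The \emph{cup} $F[i,j]$ is the box obtained by adding $i+j$ isolated vertices as inputs. Its outputs are the first $i$ of these, then the roots of $F$, and then the other $j$. The graphs $F$ for which $F[n,n]$ occurs between standard classes form a class closed under rooted minors, and this class decreases with $n$. By (W2), it is constant from some $n_0$ on. Thus, if $F[n_0,n_0]$ occurs between standard classes, then so does every $F[i,j]$.

\begin{lemma}\label{lem:cups}
Let $\Sigma$ be a strip that contains three disjoint rays and has at least $n_0$ guards on each side. For all but finitely many cells $F$, the nodes of $F$ can be listed in their clockwise order, from a suitable start, so that all cups $F[i,j]$ occur between standard classes.
\end{lemma}

\begin{proof}
Work in $\Sigma^\circ$ without the frame, and fix a finite set $X'$. We claim that, for all but finitely many cells, there are disjoint rays starting at all the nodes of the cell and avoiding $X'$ and the cell vertex.

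Choose three disjoint rays avoiding $X'$. Choose a finite connected set $X''$ containing $X'$, its neighbours, the neighbour of $b$ and the starts of these rays. Choose three disjoint finite connected sets outside $X''$, each separating $X''$ from infinity. Consider a cell lying beyond all of them for which the claim fails. By Menger's theorem, a set $Z$ of at most two vertices separates its nodes from infinity after $X'$ is deleted, and $Z$ is smaller than the number of these nodes. Since cell vertices have degree at most three, we may take $Z$ to consist of nodes. Some node of the cell then lies in a finite component $J$ of the graph with $X'\cup Z$ deleted.

If $J$ met $X''$, it would contain one of the three connected sets, and with it one of the three rays. So $J$ avoids $X''$ and has no neighbour in $X'\cup\{b\}$. If $J$ were adjacent to both $\ell$ and $r$, then by Lemma~\ref{lem:strip}(ii) it would meet each of the three rays, and all three would meet $Z$. Hence $J$ has at most three neighbours, all nodes or frame vertices. This contradicts Lemma~\ref{lem:cells}(iii) and proves the claim.

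We may therefore choose such rays for almost all cells, so that each finite set meets the rays of only finitely many cells. List the nodes of a cell in the left-to-right order of their rays. By Lemma~\ref{lem:gap}, there is an $\ell$--$r$ path far out that crosses the rays in this order and has the cell on the side of $b$. So this order is clockwise.

By (W1), almost every cell $F$, rooted in this way, is a rooted minor of infinitely many cells. Their rays and the $n_0$ nearest guards on each side form standard bundles. Hence $F[n_0,n_0]$ occurs between standard classes, and the lemma follows.
\end{proof}

\section{From finite boxes to an infinite tail}

We begin with the thin part of an end. Let $K$ be a subgraph of $G$ containing a bundle $\bR$ of size $m$. A \emph{cut} is a set of $m$ vertices meeting every ray of $K$ that starts at a starting vertex of $\bR$. It has exactly one vertex on each ray of $\bR$, and we order the cuts by the positions of these vertices. As usual for minimum separators, the raywise earlier and the raywise later vertices of two cuts again form cuts.

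\begin{lemma}\label{lem:cuts}
Suppose that there are cuts arbitrarily far out on all rays of $\bR$ simultaneously. Then there are cuts $C_0<C_1<\cdots$, tending to infinity and covering every vertex that lies in any cut, and boxes $K_n\subseteq K$ with inputs $C_{n-1}$ and outputs $C_n$, with the following properties.
\begin{enumerate}
\item For each $n$, the concatenation $K_nK_{n+1}\cdots$ is a cofinite subgraph of the union of the components of $K$ that meet $\bR$. It is attached to the rest of $K$ only at $C_{n-1}$.
\item All but finitely many $K_n$ occur from the class of $\bR$ to itself, with occurrences inside $K$ whose paths and rays run along $\bR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Refine a chain of cuts tending to infinity to a maximal chain, whose first member is the least cut. If a vertex of a cut $C$ lay strictly between consecutive members $C'<C''$ on its ray, then $(C\vee C')\wedge C''$ would lie strictly between them. So the chain covers every vertex of every cut.

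Let $D_n$ be the subgraph of $K$ induced by $C_n$ and the vertices reachable from the starts of $\bR$ in $K-C_n$. These graphs are finite and increasing, and they exhaust the components that meet $\bR$. Let $K_n$ consist of $C_{n-1}$ and the vertices and edges of $D_n$ not in $D_{n-1}$. Then (i) holds. Each ray of $\bR$ meets $K_n$ precisely in its segment from $C_{n-1}$ to $C_n$, and every finite set meets only finitely many $K_n$. Now (ii) follows from (W1).
\end{proof}

\begin{proposition}\label{prop:schedule}
Let $G$ be one-ended and let $X_0$ be a finite vertex set. There are a cofinite subgraph $T'$ avoiding $X_0$ and a schedule in $G$ whose graph has a model of $T'$ with the following property. Every vertex of $T'$ incident with an edge outside $T'$ has a root of the schedule in its branch set.
\end{proposition}

\begin{proof}
Suppose first that the end is thin, and let $\bR$ be a largest bundle. By Menger's theorem, Lemma~\ref{lem:cuts} applies with $K=G$. A sufficiently late part of the sequence $(K_n)$ is the required schedule.

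Suppose next that the end is thick and all bundles are standard. Then boxes that exchange two neighbouring strands occur. Every box is a rooted minor of a concatenation of such boxes and planar boxes, so every box occurs. We may therefore slice $G$ along any nested sequence of disjoint finite separators.

From now on we are in the setting of Section~3. Let $d=\max\{3N,n_0\}+1$.

\emph{Step 1: a maximal interior.}
In $\mathbb H$, take $d$ rays running along each of the two boundary rays, and a smaller quarter-grid $Y$ between these two groups. With three disjoint rays $V_1,V_2,V_3$ of $Y$, we obtain a standard bundle
\[
\bB=(L_1,\ldots,L_d,V_1,V_2,V_3,M_1,\ldots,M_d)
\]
in which consecutive rays are adjacent. By Lemma~\ref{lem:classes}, choose a finite set $X$ meeting each ray in a non-empty initial segment, such that every bundle continuing a subtuple of $\bB$ beyond $X$ is standard. If $V_2$ separates the ray graph of $\bB$, choose $X$ so large that no path in $G-X-V_2$ joins a ray left of $V_2$ to a ray right of $V_2$. Let $Y'$ be the infinite component of $Y-X$.

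Consider all bundles in $G-X-Y'$ that start at the first vertices of the $2d$ rays $L_i-X$ and $M_i-X$. For each of them, let $U$ be the component containing $Y'$ after $X$ and the bundle are deleted. For an increasing sequence of such sets $U$, a pointwise limit of the bundles avoids their union; the limit exists along a subsequence because $G$ is locally finite. By Zorn's lemma, there is a bundle $\bR$ for which $U$ is maximal. From now on $L_i$ and $M_i$ denote the rays of $\bR$. Put $P=L_d$ and $Q=M_1$.

With the initial segments in $X$ restored, inserting $V_1,V_2,V_3$ into $\bR$ gives a standard bundle. It is also regular. Indeed, suppose that we are in the cyclic case. If $V_2$ separated the old ray graph, then the first and last rays are still non-adjacent, so theirs is the only missing edge. Otherwise $V_1$ and $V_3$ are joined arbitrarily far out by paths avoiding $V_2$, and the new ray graph is the whole cycle.

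By Lemma~\ref{lem:strip}, $U$ is a strip and has all its neighbours in $X\cup P\cup Q$. Since $Y'\subseteq U$, it contains infinitely many disjoint rays.

\emph{Step 2: the rim.}
Let $K=G-X-U$. Only finitely many vertices of $K$ lie in components that miss $\bR$. By the maximality of $U$, every bundle in $K$ with the same starts as $\bR$ contains every neighbour of $U$ in $K$. By Menger's theorem, a vertex lying on all these bundles belongs to a cut. So there are cuts arbitrarily far out on $P$, and cuts arbitrarily far out on $Q$.

The rays $L_1,\ldots,L_d$ induce a connected subgraph of the ray graph, and their adjacencies are realised in $K$. If a cut meets one of two rays beyond a path joining them, then it meets the other at or beyond that path. Hence a cut that is far out on $P$ is far out on every $L_i$. The same holds for $Q$ and the $M_i$. Taking the later of two cuts on each ray, we see that Lemma~\ref{lem:cuts} applies.

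Let $C_n$ and $K_n$ be as in that lemma. By Lemma~\ref{lem:gap}, any number of rays of $U$ can be inserted in the middle of $\bR$ to give a standard bundle. Thus, for almost all $n$, the box $K_n$ occurs between standard classes with any number of further strands passing through its middle.

\emph{Step 3: the interior is planar up to cells.}
Apply Lemma~\ref{lem:strip} again, this time without the guards $P$ and $Q$. This gives a strip $\Sigma$ containing $P\cup U\cup Q$. Take its nodes and cells from Lemma~\ref{lem:cells}. A \emph{$U$-cell} is a cell with a node in $U$. Since $U$ is connected and infinite, every edge of $\Sigma$ at a vertex of $U$ joins two nodes or lies in a $U$-cell.

We claim that, for all but finitely many $U$-cells, every node outside $U$ lies on $P\cup Q$ and belongs to a cut. Let $C$ be a component in a $U$-cell that has no neighbour in $X$, and let $w\in U$ be one of its nodes. If $C$ avoids $P\cup Q$, then $C\subseteq U$, and its nodes outside $U$ are neighbours of $U$. Otherwise one of these rays, say $P$, enters and leaves $C$ through two nodes. These nodes and $w$ are all the neighbours of $C$. A path from $w$ through $C$ to $P$ shows that $C\cap P$ contains a neighbour of $U$. Every bundle in $K$ with the starts of $\bR$ passes through this vertex, and therefore through both nodes. This proves the claim.

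Let $\Pi$ be the plane graph formed by the nodes in $U$, the vertices of the $U$-cells, all edges of $\Sigma^\circ$ at these that avoid the frame, and tails of $P$ and $Q$. Here each subpath of $P$ or $Q$ between consecutive nodes is drawn as one edge. If it runs through a cell, it is drawn in the angle between the two corresponding edges at the cell vertex.

Choose disjoint $P$--$Q$ paths $\rho_1,\rho_2,\ldots$ through $U$ in $\Pi$, successively farther out. There are infinitely many disjoint paths joining $\ell$ to $P$, and $r$ to $Q$, outside $U$. So, after omitting the first few $\rho_n$, the cycle formed by $\rho_n$, $\rho_{n+1}$, $P$ and $Q$ bounds a disc that contains neither the frame nor any other $\rho_i$. These discs form a half-strip with left side $P$ and right side $Q$. Since $U$ is one-ended and disjoint from the sides, almost all of $\Pi$ lies in this half-strip, and each disc contains only finitely many vertices.

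\emph{Step 4: the schedule.}
Choose $\rho_n$ so far out that all $U$-cells on or above it satisfy Lemma~\ref{lem:cups} and the claim in Step~3. Choose a cut $C_t$ beyond $\rho_n$ on both sides, such that all later boxes $K_i$ occur as in Step~2. Let $T'$ be the union of $K_{t+1},K_{t+2},\ldots$ with the $U$-cells and the edges at nodes of $U$ that are drawn above $\rho_n$. A cell whose vertex lies on $\rho_n$ is included if its third edge goes upwards. We make these choices so late that $T'$ avoids $X_0$ and the neighbours of $X$.

The subgraph $T'$ is cofinite. It is attached to the rest of $G$ only at $C_t$, at nodes of $\rho_n$, and at nodes of $P$ and $Q$ between $\rho_n$ and $C_t$. Redraw the corresponding part of $\Pi$ polygonally in $[0,1]\times[0,\infty)$, preserving orientation. The sides are the tails of $P$ and $Q$ from $C_t$, and the nodes just mentioned lie on the bottom line. Above the bottom line, no two vertices or bends have the same height, and only finitely many lie below any given height.

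Near each cell vertex, let all edges leave upwards in the order given by Lemma~\ref{lem:cups}. Every node on a side that has an edge into the half-strip lies in some $C_i$. By stretching the sides, we may assume that the heights of these nodes are ordered like the first cuts containing them.

Now move a horizontal line upwards. At each height, the strands are $L_1,\ldots,L_{d-1}$, then the curves crossing the line, including both sides, and then $M_2,\ldots,M_d$. At the start, each node on the bottom line has one strand. Passing a node or a bend is a planar box, and passing a cell vertex is a cup. Insert $K_i$, with the middle strands passing through, after the side nodes of $C_{i-1}$ and before those that first appear in $C_i$.

All these boxes occur between standard classes, so they form a schedule. Contracting the strands gives the required model of $T'$. If $P$ or $Q$ runs through a $U$-cell, then some edges are represented twice, and we keep the copies in the cup.
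\end{proof}

We next arrange that the schedule starts from rays that actually leave the finite part.

\begin{theorem}\label{thm:tail}
Let $G$ be one-ended and let $X_0$ be a finite vertex set. Then $G=A\cup T$, where $A$ is finite and contains $X_0$, with the following properties. The set $S=V(A)\cap V(T)$ is the set of starting vertices of a bundle in $T$. If $c$ is the class of this bundle, then there is a schedule from $c$ whose graph contains $(T,S)$ as a rooted minor.
\end{theorem}

\begin{proof}
Take $T'$ and a schedule from a class $c_0$ as in Proposition~\ref{prop:schedule}. Let $S'$ be the set of vertices of $T'$ incident with edges outside $T'$. By Menger's theorem, there are a bundle $\bQ$ in $T'$ starting in $S'$ and a set $S$, with one vertex on each ray of $\bQ$, that separates $S'$ from infinity.

Let $T$ consist of the infinite component of $G-S$, the set $S$, and the edges between the two. Let $A$ be $G$ minus that component. Contracting the segments of $\bQ$ from $S'$ to $S$ shows that $(T,S)$ is a rooted minor of the graph of the schedule, if we retain only the roots belonging to the starts of $\bQ$. Let $c'$ be the corresponding subtuple class of $c_0$, and let $c$ be the class of $\bQ$.

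Lift the schedule in $G$ itself by Lemma~\ref{lem:lift}, beyond a large finite set. This gives a model of $T'$ in which the image of $\bQ$ has class $c'$, by Lemma~\ref{lem:classes}. By Lemma~\ref{lem:model}, there is a transfer $\tau$ from $G$ to $G$ with $\tau c=c'$. Some power of $\tau$ maps $c'$ to $c$. Applying it to the schedule gives a schedule from $c$ with the same graph.
\end{proof}

We call $A$, with outputs $S$ and no inputs, a \emph{head} of $G$, and $c$ its \emph{class}. Lemma~\ref{lem:lift} gives the following.

\begin{corollary}\label{cor:attach}
Let $A$ be a head of $G$ with class $c$, and let $\tau$ be a transfer from $G$ to $H$. Suppose that $H$ contains a finite model of $A$ and a bundle of class $\tau c$ whose $i$th ray meets the model only in its starting vertex, which lies in the branch set of the $i$th output. Then $G\minor H$.
\end{corollary}

\section{Finite heads and proof of the profile theorem}

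For boxes $A,A'$ without inputs, write $A\le A'$ if $A$ is a rooted minor of $A'\beta$ for some planar box $\beta$. This relation is transitive. It allows us to compare heads with different numbers of outputs while respecting their order.

\begin{lemma}\label{lem:heads}
The relation $\le$ is a well-quasi-order.
\end{lemma}

\begin{proof}
Let $A^{\mathrm r}$ be $A$ with the order of its outputs reversed. Reflecting the planar box shows that $A\le A'$ implies $A^{\mathrm r}\le A'^{\mathrm r}$. If $A$ has $k$ outputs, let $A^+=A\gamma$, where $\gamma$ is a planar box with $k^2$ outputs in which the inputs can be linked, in order, to any $k$ outputs.

Given a sequence $(A_i)$, put one common label on the outputs of each $A_i^+$. By Theorem~\ref{thm:RS}, there are $i<j<l$ with $A_i^+\minor A_j^+\minor A_l^+$ as labelled graphs. The first model sends the outputs of $A_i^+$ injectively to outputs of $A_j^+$. By the Erd\H{o}s--Szekeres theorem, this map is monotone on as many outputs as $A_i$ has. Hence $A_i\le A_j$ or $A_i^{\mathrm r}\le A_j$. The same holds for $j$ and $l$. If both relations are reversed, then $A_i\le A_j^{\mathrm r}\le A_l$.
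\end{proof}

In a thin end, the planar box $\beta$ may need more room than the end has. We overcome this with the unique linkage theorem. A \emph{linkage} is a graph whose components are paths, possibly trivial. Its \emph{pattern} is the set of pairs of ends of these paths.

\begin{theorem}[Robertson and Seymour~\cite{GM21}]\label{thm:vital}
For every $p$ there is $w$ with the following property. If a finite graph has a spanning linkage with at most $p$ components and no other linkage with the same pattern, then its tree-width is at most $w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
If $G-X\minor H$, then $\Phi(G)\subseteq\Phi(H)$ by Lemma~\ref{lem:model}. Conversely, if $\Phi(G)\subseteq\Phi(H)$, then Lemma~\ref{lem:transfer} carries the schedule of Theorem~\ref{thm:tail} to $H$. By Lemma~\ref{lem:lift}, $T\minor H$. This proves (i).

For (ii), choose transfers from $G_j$ to $G_{j+1}$, and let $\tau_{ij}$ be their composites. Transfers are surjective, so for each $k$ they are bijections on $\cC_k$ from some index on. Let $A_j$ be a head of $G_j$, with $k_j$ outputs and class $c_j$. We pass to subsequences freely.

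\emph{Case 1: $k_j=k$ for all $j$.}
Order the outputs so that $\tau_{ij}c_i=c_j$ for all $i<j$. By Theorem~\ref{thm:RS}, some $A_i$ is a rooted minor of a later $A_j$. Corollary~\ref{cor:attach} gives $G_i\minor G_j$.

\emph{Case 2: $k_j\to\infty$.}
The end degrees tend to infinity. By the grid theorem for ends of large degree~\cite{Halin,Stein}, $G_j$ has the grid $[w_j]\times\N$ as a minor, where $w_j\to\infty$. By a diagonal argument we may assume that, for each $k$, the transfers eventually send the class of the first $k$ rails of one grid to that of the next. Call a class or bundle of $G_j$ \emph{straight} if its image in $G_l$ is this class for all large $l$.

Every bundle has a straight reordering, and subtuples of straight bundles are straight. For fixed $k$ and large $j$, there is only one straight class in $\cC_k(G_j)$. Call a box \emph{admissible} if it occurs between straight classes in $G_l$ for all large $l$. Planar boxes are admissible, and so is every box that occurs between straight classes in some $G_j$. Admissibility is preserved under concatenation, under rooted minors and under forgetting inputs.

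Order the outputs of each $A_j$ so that $c_j$ is straight. By Lemma~\ref{lem:heads}, we may assume that $A_1\le A_j$ for all $j$. Fix $j$. Consider triples $(D,\bR,\beta)$ with the following properties:
\begin{itemize}[itemsep=1pt]
\item $D$ is a finite subgraph of $G_j$, and $\bR$ is a straight bundle that meets $D$ exactly in its starting vertices, which we take as the outputs of $D$;
\item $\beta$ is admissible, and $A_1$ is a rooted minor of $D\beta$.
\end{itemize}
There is such a triple with $D=A_j$. Choose one in which the size $s$ of $\bR$ is least. We claim that $s$ is bounded in terms of $A_1$ alone.

Fix a spanning tree of the ray graph of $\bR$. Choose disjoint paths outside $D$, called rungs, that realise the edges of this tree in $s$ successive rounds. Each rung avoids the other rays, and lies farther out on its two rays than all earlier rungs. Cut off the rays after the last rung. Let $J$ consist of $D$, these $s$ segments, the rungs regarded as single edges, and $\beta$ attached at the far ends of the segments.

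We first observe that every rooted model of $A_1$ in $J$ uses every edge of every segment. Suppose that it omits an edge $e$. Delete $e$, and cut each of the other segments at a vertex, so that every rung lies wholly below or wholly above the cut. The lower part gives a finite subgraph of $G_j$ with a straight bundle of size $s-1$. The upper segments and rungs form a box that occurs from the class of $\bR$ to itself, since the rungs represent edges of the ray graph. Concatenate this box with $\beta$, and forget the input on the segment of $e$. The result is admissible, which contradicts the choice of $s$.

Take a minimal rooted model $M$ of $A_1$ in $J$ that uses no rung. Call a vertex of $M$ \emph{special} if it is an output of $\beta$, has degree other than two, or is an end of an edge representing an edge of $A_1$. The number of special vertices and the number of edges at them are bounded in terms of $A_1$. Deleting these edges leaves a spanning linkage $L$ of $M$ with boundedly many components. Any linkage with the same pattern gives a rooted model of $A_1$ when these edges are restored.

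Let $J'$ be $L$ together with the rungs, and let $L'$ be a linkage in $J'$ with the same pattern as $L$. By the observation, $L'$ contains all segment edges of $L$. Every end of a rung thus already has its full degree in $L'$, so $L'$ contains no rung. Hence $L'\subseteq L$, and so $L'=L$. By Theorem~\ref{thm:vital}, $J'$ has bounded tree-width, and therefore so does $M$ together with the rungs. On the other hand, the $s$ rounds give $s$ disjoint connected subgraphs of this graph, each meeting all $s$ segments. Its tree-width is thus at least $s-1$. This proves the claim.

Now take a minimal rooted model of $A_1$ in $D\beta$. Keep its part in $\beta$ and all inputs, and suppress the vertices that are neither special nor inputs. This gives a rooted minor $\beta'$ of $\beta$ whose size is bounded in terms of $A_1$, and $A_1$ is a rooted minor of $D\beta'$. There are only finitely many admissible boxes of this size. If $j$ is large, then all of them occur in $G_j$ between the unique straight classes of the relevant sizes.

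Applying $\beta'$ to $\bR$ beyond $D$ gives a model of $A_1$ in $G_j$ with a straight bundle at its outputs. For large $j$, this bundle has class $\tau_{1j}c_1$. By Corollary~\ref{cor:attach}, $G_1\minor G_j$.
\end{proof}

\section{The minor order as a function of the profile}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_1\succcurlyeq G_2\succcurlyeq\cdots$ be one-ended. Their profiles decrease by Lemma~\ref{lem:model}, and so they are eventually constant by (W2). Theorem~\ref{thm:profile}(ii) gives $i<j$ with $G_i\minor G_j$. Hence the chain is not strictly descending.

For the second assertion, fix one graph $H_\Phi$ with each profile $\Phi$. There are countably many by (W2). Given a one-ended graph $G$ with profile $\Phi$, choose a head $A$ with class $c$ and a transfer $\tau$ from $G$ to $H_\Phi$. There are only countably many possibilities for the triple $(\Phi,A,\tau c)$, up to isomorphism of $A$.

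Suppose that $G$ and $G'$ have the same triple, so that $\tau c=\tau'c'$. There is a transfer $\sigma$ from $H_\Phi$ to $G'$. After composing it with a power of $\sigma\tau'$, we may assume that $\sigma\tau'c'=c'$. Then $\sigma\tau c=c'$, and Corollary~\ref{cor:attach} gives $G\minor G'$. By symmetry, $G$ and $G'$ are twins.

If $G$ has finitely many ends, choose a finite set $X$ such that every infinite component of $G-X$ is one-ended. Apply Theorem~\ref{thm:tail} to each of these components, with a head containing the neighbours of $X$. Record the finite rest of $G$ with its tuples of outputs, and record $\Phi$ and $\tau c$ for each end. The argument above, applied in each component, shows that these countably many possible records determine $G$ up to twins.
\end{proof}

Lemma~\ref{lem:model} and Theorem~\ref{thm:profile}(ii) also give an exact criterion.

\begin{corollary}\label{cor:wqo}
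A class of one-ended graphs is well-quasi-ordered by minors if and only if the set of its profiles is well-quasi-ordered by inclusion.
\end{corollary}

To remove the labels we use suspensions, as in~\cite{Geo}. If two labelled graphs are each extended by an apex that is adjacent to all vertices and carries all labels, then a minor relation between the extensions implies one between the original graphs. Indeed, if the apex of the host lies in the branch set of an old vertex, we give that vertex the branch set of the other apex instead. We also use that a model of a $2$-connected graph restricts to a model in one block of the host.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Suppose that the finite graphs are better-quasi-ordered. By~\cite[Theorem~1.1]{Geo}, the countable rayless graphs are well-quasi-ordered. Let $B_{\mathrm{in}}=K_{3,\aleph_0}$, and let $B_{\mathrm{out}}$ consist of infinitely many copies of $K_5$ sharing one edge. Both are $2$-connected and rayless.

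Neither is a minor of the other. Indeed, $B_{\mathrm{in}}$ has tree-width three. Deleting two suitable vertices of $B_{\mathrm{out}}$ leaves only finite components, whereas $B_{\mathrm{in}}$ keeps an infinite component when any two vertices are deleted. Also, neither contains two disjoint models of itself. One of the two models would contain at most one vertex of infinite degree, and would lie in a graph whose blocks are finite.

For a finite graph $F$ with labels \emph{in} and \emph{out}, add three apices carrying both labels, and call the result the core. Attach a copy of $B_{\mathrm{in}}$ at each vertex labelled \emph{in} and a copy of $B_{\mathrm{out}}$ at each vertex labelled \emph{out}, each as a new block. Call this unlabelled graph $F^*$.

Suppose that $F^*\minor F'^*$. Every attached block of $F^*$ is modelled in an attached block of the same kind. If the core were modelled in an attached block, then the blocks at two of the three apices would be modelled there as well, which is impossible. So the core is modelled in the core, and every label appears in the corresponding branch set. Removing the apices gives $F\minor F'$ as labelled graphs.

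For a profile $\Phi$, let $\Phi^*$ be the disjoint union of the graphs $F^*$ with $F\in\Phi$. This graph is countable and rayless, and $\Phi^*\minor\Phi'^*$ implies $\Phi\subseteq\Phi'$. Hence the profiles are well-quasi-ordered, and Corollary~\ref{cor:wqo} gives the first assertion.

For the second, let $\mathcal M$ be a minor-closed class of finite graphs. Add two apices to each non-empty member of $\mathcal M$, and join the resulting graphs by single edges to distinct vertices of a ray. This gives a one-ended graph $G(\mathcal M)$. By considering blocks, we see that $G(\mathcal M)\minor G(\mathcal M')$ implies $\mathcal M\subseteq\mathcal M'$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:wqo}, what remains of Problem~\ref{prob} is a question about classes of finite graphs: whether the profiles contain an infinite antichain. Our proofs do not cover descending chains in which the number of ends varies, or graphs with infinitely many ends.
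\end{remark}

\end{document}
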